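\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcX}{\mathcal{X}}

\title{\bf Generalised Obliquity by Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An infinite profinite group is just infinite if all its non-trivial closed
normal subgroups are open. Reid's generalised obliquity theorem says that
this happens exactly when each open subgroup contains all but finitely many
of the open normal subgroups. This note gives a short proof that uses only
compactness and the modular law. The same argument applies to several other
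sets of subgroups of a profinite group.
\end{abstract}

\section*{Preface}

The subject of this note is the relationship between two finiteness
properties of a profinite group. Here is the first.

\paragraph{Definition}
An infinite profinite group $G$ is \emph{just infinite} if $1$ is its only
closed normal subgroup of infinite index. It is \emph{hereditarily just
infinite} if all its open subgroups are just infinite.

The second property mentions only open subgroups: for each open subgroup
$H$, just finitely many open normal subgroups fail to lie in $H$. Barnea,
Gavioli, Jaikin-Zapirain, Monti and Scoppola proved that the two properties
agree for infinite pro-$p$ groups (\cite[Theorem 36]{BGJMS}), and Reid proved
this for all infinite profinite groups. His result is the main theorem on
obliquity in his thesis (\cite[Theorem 3.5.2]{Thesis}), and the main theorem
of the article \cite{Structure}.

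As far as I know, the proofs in \cite{Thesis} and \cite{Structure} are the
only ones in print for the general case. Both work with the normal Frattini
subgroup $\Phi^\lhd(U)$ of a profinite group $U$, that is, the intersection
of its maximal open normal subgroups, and both have the following steps.
\begin{enumerate}
\item A profinite group $U$ with $\Phi^\lhd(U)=1$ is a Cartesian product of
finite simple groups.
\item An open normal subgroup $U$ of a just infinite group has no non-trivial
finite normal subgroup. With step 1, this shows that $\Phi^\lhd(U)$ is open.
\item By step 2, a certain graph of normal subgroups is finitely branching.
If infinitely many normal subgroups fail to lie in $H$, then K\H{o}nig's
lemma gives an infinite descending chain of them.
\item Compactness rules out such a chain.
\end{enumerate}

The proof in Section~\ref{sec:ob} does without steps 1, 2 and 3. Their place
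is taken by one application of the modular law and a finite covering of
$G\setminus H$ by cosets. The only prerequisites are the two elementary facts
listed in Section~\ref{sec:def}. Section~\ref{sec:csq}, which is not needed
for the main proof, gives some further uses of the argument.

\section{Definitions and conventions}\label{sec:def}

\paragraph{Convention}
The word `subgroup' always means `closed subgroup'. In particular, the normal
closure of an element is the smallest closed normal subgroup containing it.
The notation $N\unlhd_o G$ means that $N$ is open and normal in $G$.

The following facts about a profinite group $G$ will be used freely; see for
instance \cite{Wil}.
\begin{enumerate}[(a)] \itemsep0pt
\item A subgroup of $G$ is open exactly when its index is finite. Hence only
finitely many subgroups contain a given open subgroup.
\item Each neighbourhood of $1$ contains some $N\unlhd_o G$. Hence
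$K=\bigcap_{N\unlhd_o G}KN$ for every subgroup $K$.
\end{enumerate}

The \emph{modular law} is the identity $KN\cap L=(K\cap L)N$, for subgroups
$K,L,N$ with $N\leq L$. It holds because $kn\in L$ and $n\in N$ together
force $k\in L$.

\section{Generalised obliquity}\label{sec:ob}

\begin{defn}
For an open subgroup $H$ of a profinite group $G$, write $\mcK_H$ for the set
of open normal subgroups of $G$ that do not lie in $H$, ordered by inclusion.
\end{defn}

\begin{thm}[Generalised obliquity theorem; Reid \cite{Thesis,Structure}]
\label{main}
For an infinite profinite group $G$, these conditions are equivalent:
\begin{enumerate}[(i)] \itemsep0pt
\item $G$ is just infinite;
\item $\mcK_H$ is finite for all open subgroups $H$ of $G$;
\item $\mcK_H$ is finite for all $H$ in some family $\mcF$ of open subgroups
of $G$ such that $\bigcap\mcF=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i), and fix an open subgroup $H$. Every normal subgroup not contained
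in $H$ is non-trivial, hence open, and so belongs to $\mcK_H$. There is no
infinite chain $K_1>K_2>\dots$ in $\mcK_H$: its intersection would be a
normal subgroup of infinite index, and would meet the compact set
$G\setminus H$ because each $K_i$ does. Thus every member of $\mcK_H$
contains a minimal member.

For each $x\in G\setminus H$, choose a minimal member $L_x$ of $\mcK_H$
inside the normal closure of $x$, and choose $N_x\unlhd_o G$ inside the open
subgroup $L_x\cap H$. We claim:

$(*)$ \emph{Every normal subgroup $K$ of $G$ that meets $xN_x$ contains
$L_x$.}

Indeed, the normal subgroup $KN_x$ contains $x$, and therefore contains
$L_x$. By the modular law,
\[ L_x=(K\cap L_x)N_x. \]
Since $N_x\leq H$ and $L_x\not\leq H$, it follows that $K\cap L_x\not\leq H$.
So $K\cap L_x\in\mcK_H$, and $K\cap L_x=L_x$ by minimality. This proves
$(*)$.

By compactness, finitely many of the open sets $xN_x$ cover $G\setminus H$,
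say those with $x=x_1,\dots,x_r$. Every $K\in\mcK_H$ meets one of these sets,
so by $(*)$ it contains one of the open subgroups $L_{x_1},\dots,L_{x_r}$.
Only finitely many subgroups do so, and (ii) follows.

Given (ii), we obtain (iii) by letting $\mcF$ consist of all open subgroups.

Finally assume (iii), let $1\neq K\unlhd G$, and choose $H\in\mcF$ with
$K\not\leq H$. The subgroups $KN$, for $N\unlhd_o G$, all belong to the
finite set $\mcK_H$. Their intersection $K$ is therefore open, which gives
(i).
\end{proof}

\begin{rem}
The exclusion of descending chains, and the implication from (iii) to (i),
are argued as in \cite{Thesis}. The closest precedent for the rest is Reid's
later work on \emph{narrow} subgroups, which are the normal subgroups having
a unique maximal $G$-invariant subgroup. In
\cite[Lemmas 3.2 and 3.3]{Inverse} he obtains narrow subgroups by a minimal
choice like that of $L_x$, and applies the modular law to them in the same
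way as above. That paper quotes the obliquity theorem and uses it alongside
these lemmas. The contribution here is to attach such a subgroup to every
point of $G\setminus H$ and take a finite subcover, which proves the theorem
itself.
\end{rem}

\begin{rem}
The reason that normal Frattini subgroups can be avoided is as follows. For
K\H{o}nig's lemma to apply, \emph{every} member of $\mcK_H$ must have only
finitely many maximal $G$-invariant subgroups, and this takes some structure
theory. For a \emph{minimal} member $L$ no theory is needed, since all its
proper $G$-invariant subgroups lie in $H$. The covering argument uses only
the minimal members.
\end{rem}

\section{Some consequences of the argument}\label{sec:csq}

The proof of Theorem~\ref{main} treats one subgroup $H$ at a time, and it
uses just two closure properties of the set of normal subgroups.

\begin{defn}
Say a set $\mcX$ of subgroups of a profinite group $G$ is \emph{admissible}
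if it contains $G$, is closed under arbitrary intersections, and contains
$KN$ whenever $K\in\mcX$ and $N\unlhd_o G$.
\end{defn}

\begin{thm}\label{general}
Let $H$ be an open subgroup of a profinite group $G$, and let $\mcX$ be
admissible. Write $\mcK=\{K\in\mcX \mid K\not\leq H\}$. These conditions are
equivalent:
\begin{enumerate}[(i)] \itemsep0pt
\item every member of $\mcK$ is open;
\item $\mcK$ is finite;
\item $\mcK$ has only finitely many open members.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). The intersection of an infinite strictly descending chain in
$\mcK$ would have infinite index, yet would belong to $\mcK$ by compactness.
So there is no such chain. Given $x\in G\setminus H$, choose a minimal member
$L_x$ of $\mcK$ inside the smallest member of $\mcX$ containing $x$, and
choose $N_x\unlhd_o G$ inside $L_x\cap H$. If $K\in\mcX$ meets $xN_x$, then
$x\in KN_x\in\mcX$, so $L_x\leq KN_x$ and $L_x=(K\cap L_x)N_x$. Hence
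$K\cap L_x\in\mcK$, and so $L_x\leq K$. A finite covering of $G\setminus H$
by cosets $xN_x$ now gives (ii), as before.

It is immediate that (ii) implies (iii). If (iii) holds and $K\in\mcK$, then
there are only finitely many subgroups $KN$ with $N\unlhd_o G$, so their
intersection $K$ is open.
\end{proof}

Say $K$ is \emph{subnormal of defect at most $n$} in $G$ if there is a series
of subgroups $K=K_n\unlhd\dots\unlhd K_1\unlhd K_0=G$.

\begin{cor}\label{cor:sets}
Let $G$ be an infinite profinite group.
\begin{enumerate}[(i)] \itemsep0pt
\item For an open subgroup $H$, the set $\mcK_H$ is finite if and only if
every normal subgroup of $G$ of infinite index lies in $H$.
\item The group $G$ is hereditarily just infinite if and only if each open
subgroup $H$ contains all but finitely many of the open subgroups that it
normalises.
\item If $G$ is hereditarily just infinite and $n\geq 1$, then each open
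subgroup of $G$ contains all but finitely many of the subnormal subgroups of
defect at most $n$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Apply Theorem~\ref{general} to the set of normal subgroups.

(ii) The subgroups normalised by an open subgroup $H$ form an admissible set.
Suppose $G$ is hereditarily just infinite. If $K\not\leq H$ and $H$
normalises $K$, then $K$ is a non-trivial normal subgroup of the open
subgroup $KH$, so $K$ is open. Theorem~\ref{general} now gives the required
finiteness. For the converse, let $U$ be an open subgroup, let
$1\neq K\unlhd U$, and choose an open subgroup $H\leq U$ with $K\not\leq H$.
Then $H$ normalises $K$, so $K$ is open by Theorem~\ref{general}.

(iii) The subnormal subgroups of defect at most $n$ form an admissible set,
because series can be intersected term by term, and can be multiplied term by
term by any $N\unlhd_o G$. Each non-trivial member of this set is open, by
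induction along its series. Now apply Theorem~\ref{general}.
\end{proof}

\begin{rem}
Part (i) was proved by Reid for finitely generated pro-$p$ groups $G$ and
normal $H$ (\cite[Lemma 7.1]{Sylow}; see also \cite[Lemma 6.5.2]{Thesis}).
Part (ii) is a restatement of \cite[Corollary 3.5.5]{Thesis}.
\end{rem}

Lastly, the fact on which the earlier proofs rest can now be deduced from the
obliquity theorem. It is \cite[Lemma 3.2.4]{Thesis}; see also Zalesskii
\cite{Zal}.

\begin{cor}
If $U$ is an open subgroup of a just infinite profinite group $G$, then
$\Phi^\lhd(U)$ is open.
\end{cor}

\begin{proof}
Let $n=|G:U|$, and choose $C\unlhd_o G$ inside $U$. As $C$ is infinite, it
contains some $V\unlhd_o G$ such that $C/V$ has composition length greater
than $n$. Let $M$ be a maximal open normal subgroup of $U$. Then
$C/(C\cap M)$ is isomorphic to a normal subgroup of $U/M$, so is trivial or
simple. Moreover $U$ normalises $C\cap M$, which therefore has at most $n$
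conjugates in $G$. If $D$ is their intersection, then $C/D$ has composition
length at most $n$, and so $D\not\leq V$. Thus $M$ contains a member of
$\mcK_V$. This set is finite by Theorem~\ref{main}, so there are only
finitely many such $M$, and their intersection is open.
\end{proof}

\end{document}
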